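\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OS}{\mathbf{OS}}
\newcommand{\FdOS}{\mathbf{FdOS}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\atens}{\otimes_{\alpha}}
\newcommand{\mtens}{\otimes_{\mathrm{min}}}
\newcommand{\htens}{\otimes_{h}}
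\newcommand{\ptens}{\mathbin{\widehat{\otimes}}}

\title{Operator Spaces, BV-Logic and the Four Associative Tensor Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-dimensional operator spaces are shown to carry exactly four associative uniform tensor norms: the projective norm, the minimal norm, the Haagerup norm and its reverse. The classification is stable: a tensor norm that is associative up to a constant $c$ agrees with one of the four up to the constant $c^5$. It extends to finitely generated tensor norms on arbitrary operator spaces. As a consequence, the category of finite-dimensional operator spaces has exactly four enriched monoidal structures. They are the connectives tensor, par, seq and reversed seq of BV-logic.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The theory of operator spaces \cite{effros-ruan,blecher-merdy,pisier} is organised around three tensor products: the projective one, the minimal one and the Haagerup one. Lindenhovius and Zamdzhiev \cite{lz} gave them a reading in quantum theory and in Linear Logic \cite{girard}. The projective tensor composes systems in the Schrödinger picture and interprets the multiplicative conjunction. Its dual, which in finite dimensions is the minimal tensor, composes systems in the Heisenberg picture and interprets the multiplicative disjunction. The Haagerup tensor detects whether a higher-order map uses its arguments in a fixed order, and it behaves like the connective \emph{seq} of BV-logic \cite{bv}. The category $\FdOS$ of finite-dimensional operator spaces and complete contractions is now known to be a model of BV-logic \cite{li-z,asz}.

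These results do not explain why operator spaces should match this logic and not a larger one. There are many other tensor norms, obtained from sums, intersections, interpolation, hulls and operator ideals \cite{blecher-paulsen,oikhberg-pisier,cdg}. Any associative one would be a further multiplicative connective and a further way to compose quantum systems. It might lie between the Heisenberg and Schrödinger rules, as the Schatten classes lie between the bounded and the trace-class operators. It might also lie between the two orders of the Haagerup tensor. This leads to a basic question about operator spaces:
\begin{center}
Which tensor products of operator spaces are associative?
\end{center}
We answer it for the uniform tensor norms of Blecher and Paulsen \cite{blecher-paulsen}. On $\FdOS$ there are exactly four, listed in Table \ref{tab:four}. No symmetry, injectivity, projectivity or self-duality is assumed. Moreover, a tensor norm that is associative only up to a constant is equivalent to one of the four (Theorem \ref{thm:main}).

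In Section \ref{sec:prelim}, we fix notation and show that a tensor norm is controlled by the norms of the identity tensors in $X\otimes X^*$. In Section \ref{sec:dichotomy}, we prove that for an associative tensor norm and an $n$-dimensional row or column space $X$, this norm is $1$ or $n$. The intermediate values $n^\theta$ are excluded by combining a perfect tensor with the noncommutative Khintchine inequality. This leaves four cases, and in Section \ref{sec:four} we identify the tensor norm in each. The difficult case is that of the minimal norm, because a finite-dimensional operator space need not be close to a subspace of a matrix algebra. We use one such space, $\ell_1^N$, to handle all the others. In Section \ref{sec:logic}, we classify the enriched monoidal structures on $\FdOS$, show that two qubits suffice to distinguish them, and pass to infinite dimensions. Section \ref{sec:discuss} compares the result with earlier work and records its limits.

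\section{Preliminaries}
\label{sec:prelim}

\subsection{Operator Spaces}

Until Section \ref{sub:infinite}, all operator spaces are finite-dimensional, so every linear map is completely bounded. Linear maps are applied to matrices entrywise. An arrow between two operator space structures on the same vector space denotes the identity, unless it is given a name. A separating family of linear maps $\varphi_j\colon Y\to Y_j$ into operator spaces \emph{induces} the operator space structure $\norm{y}=\sup_j\norm{\varphi_j(y)}$, $y\in M_k(Y)$, provided that these suprema are finite.

We write $\mtens$, $\ptens$ and $\htens$ for the minimal, projective and Haagerup tensor products, and $\mn$, $\wedge$ and $h$ for their norms. The column and row spaces $C_n=M_{n,1}$ and $R_n=M_{1,n}$ are both regarded as structures on $\CC^n$, with basis $(e_i)$. The functional $\ev$ on $\CC^n\otimes\CC^n$ is given by $\ev(x\otimes y)=\sum_i x_iy_i$. The following facts can be found in \cite[Chapters 3 and 7--9]{effros-ruan} and \cite[Chapter 1]{blecher-merdy}.
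\begin{enumerate}
\item[(F1)] We have $X\mtens Y=\CB(X^*,Y)$ and $M_{k,l}\mtens Y=M_{k,l}(Y)$. If maps $\varphi_j$ induce the structure of $X$, then the maps $\varphi_j\otimes\id$ induce that of $X\mtens Y$. The structure of any $X$ is induced by its complete contractions into matrix algebras.
\item[(F2)] A map on $X\ptens Y$ is completely contractive iff it sends $x\otimes y$ to a contraction for all contractive matrices $x$ over $X$ and $y$ over $Y$. We have $(X\ptens Y)^*=X^*\mtens Y^*$. Both $\ptens$ and $\mtens$ are symmetric and associative, and both satisfy $\norm{x\otimes y}=\norm x\norm y$ for matrices $x,y$.
\item[(F3)] The norm of $u\in M_k(X\htens Y)$ is the infimum of $\norm x\norm y$ over all $x\in M_{k,r}(X)$ and $y\in M_{r,k}(Y)$ with $u_{ij}=\sum_s x_{is}\otimes y_{sj}$. The Haagerup tensor is associative, it preserves complete isometries, and $(X\htens Y)^*=X^*\htens Y^*$.
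\item[(F4)] We have $C_n^*=R_n$ via $\ev$. The cb-norm of a map between two column spaces, or two row spaces, is its operator norm. The identity $R_n\to C_n$ has cb-norm $\sqrt n$. We have $C_n\mtens C_m=C_n\ptens C_m=C_{nm}$, and likewise for rows. Finally, $X\htens R_n=X\mtens R_n$ and $X\htens C_n=X\ptens C_n$.
\end{enumerate}

We identify $M_n$ with $C_n\mtens R_n$, so that $e_{pq}=e_p\otimes e_q$. Its dual under the trace pairing is the trace-class space $T_n=C_n\ptens R_n$. The diagonal $\ell_\infty^n$ of $M_n$ is the range of a completely contractive projection, and so is the diagonal $\ell_1^n=(\ell_\infty^n)^*$ of $T_n$. We write $D_n=C_n\cap R_n$ for the structure on $\CC^n$ induced by the identity maps to $C_n$ and $R_n$. Explicitly,
\[
\Big\lVert\sum_i x_i\otimes e_i\Big\rVert_{M_k(D_n)}=\max\Big\{\Big\lVert\sum_i x_i^*x_i\Big\rVert^{1/2},\ \Big\lVert\sum_i x_ix_i^*\Big\rVert^{1/2}\Big\}.
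\]

We need two deeper results. The first is the dual form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier, with the constant found by Haagerup and Musat. Expectations are taken over uniformly random signs.

\begin{theorem}[{\cite{lpp}, \cite[Section 2]{haagerup-musat}}]
\label{thm:khintchine}
For every $z=\sum_s z_s\otimes e_s\in M_N(D_d)$ there is a function $F\colon\{\pm1\}^d\to M_N$ such that $\EE[\varepsilon_sF(\varepsilon)]=z_s$ for all $s$ and $\norm{F(\varepsilon)}\le\sqrt3\,\norm z$ for all $\varepsilon$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7]{pisier-exact}}]
\label{thm:nonexact}
Let $N\ge2$. Every linear isomorphism $\varphi$ from $\ell_1^N$ onto a subspace of a matrix algebra satisfies $\norm\varphi_{\cb}\norm{\varphi^{-1}}_{\cb}\ge N/(2\sqrt{N-1})$.
\end{theorem}

We also use that an $n\times n$ matrix $\Gamma$ of independent random signs satisfies
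\begin{equation}
\label{eq:signs}
\EE\norm\Gamma\le\sqrt{2\pi n}.
\end{equation}
Indeed, a real standard Gaussian matrix $G$ has $\EE\norm G\le2\sqrt n$ \cite{davidson-szarek}. Its conditional expectation given its matrix of signs $\Gamma$ is $\sqrt{2/\pi}\,\Gamma$, so Jensen's inequality gives \eqref{eq:signs}.

\subsection{Tensor Norms}

The next definition is that of a \emph{uniform} operator space tensor norm \cite{blecher-paulsen}. We drop the adjective from now on.

\begin{definition}
\label{def:tensor-norm}
A \emph{tensor norm} $\alpha$ assigns to all operator spaces $X,Y$ an operator space structure $X\atens Y$ on $X\otimes Y$, such that:
\begin{enumerate}
\item[(T1)] $\CC\atens\CC=\CC$;
\item[(T2)] for all $f=[f_{ij}]\colon X\to M_k(X')$ and $g=[g_{pq}]\colon Y\to M_l(Y')$, the map
\[ f\otimes g=[f_{ij}\otimes g_{pq}]\colon X\atens Y\to M_{kl}(X'\atens Y') \]
has cb-norm at most $\norm f_{\cb}\norm g_{\cb}$.
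\end{enumerate}
For $c\ge1$, we call $\alpha$ \emph{$c$-associative} if the rebracketing $(X\atens Y)\atens Z\to X\atens(Y\atens Z)$ and its inverse always have cb-norm at most $c$. We call $\alpha$ \emph{associative} if it is $1$-associative. An inequality $\alpha\le K\beta$ refers to all pairs of spaces and all matrix levels.
\end{definition}

Axiom (T2) says that tensoring maps is itself a morphism
\[ \CB(X,X')\ptens\CB(Y,Y')\to\CB(X\atens Y,X'\atens Y') \]
of $\FdOS$. It extends to rectangular matrices by padding with zeros.

\begin{example}
The norms $\mn$, $\wedge$ and $h$ are associative tensor norms. They are functorial, so (T2) reduces to the complete contractivity of $X\atens M_l(Y)\to M_l(X\atens Y)$ and of its mirror image. For $\mn$ and $\wedge$ this follows from (F1) and (F2). For $h$ it follows from (F3), on replacing $x$ by $x\otimes 1_l$ or $y$ by $y\otimes 1_l$.
\end{example}

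The \emph{reverse} $\alpha^t$ is defined by transporting the structure of $Y\atens X$ along the flip. The \emph{dual} $\alpha^*$ is defined by $X\otimes_{\alpha^*}Y=(X^*\atens Y^*)^*$.

\begin{lemma}
\label{lem:basic}
Let $\alpha$ be a tensor norm.
\begin{enumerate}
\item[(a)] We have $\mn\le\alpha\le\wedge$. In particular, $\CC\atens X=X=X\atens\CC$ and $R_n\atens R_m=R_{nm}$.
\item[(b)] The following maps are complete contractions:
\[ Z\ptens(X\atens Y)\to(Z\ptens X)\atens Y,\qquad (Z\mtens X)\atens Y\to Z\mtens(X\atens Y). \]
\item[(c)] Both $\alpha^t$ and $\alpha^*$ are tensor norms, and they are $c$-associative if $\alpha$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply (T2) with $X'=Y'=\CC$ and use (F1), then apply it with $X=Y=\CC$ and use (F2). For the first map in (b), apply (T2) to $X\to M_k(Z\ptens X)$, $x\mapsto z\otimes x$, for each contraction $z\in M_k(Z)$. For the second, apply (T2) to $f\otimes\id\colon Z\mtens X\to M_k(X)$, for each complete contraction $f\colon Z\to M_k$. Part (c) is clear for $\alpha^t$. For $\alpha^*$ it holds because taking adjoints is a complete isometry $\CB(X,X')\to\CB(X'^*,X^*)$.
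\end{proof}

\subsection{Identity Tensors}

Let $\delta_X=\sum_i x_i\otimes x_i^*\in X\otimes X^*$, where $(x_i)$ and $(x_i^*)$ are dual bases. Its minimal norm is $1$ when $X\ne0$. We put
\[ \kappa(X)=\kappa_\alpha(X)=\norm{\delta_X}_{X\atens X^*}. \]

\begin{lemma}
\label{lem:cups}
Let $\alpha$ be a $c$-associative tensor norm.
\begin{enumerate}
\item[(a)] The maps $X\mtens Y\to X\atens Y$ and $Y\mtens X^*\to Y\atens X^*$ have cb-norm at most $\kappa(X)$.
\item[(b)] If $f\colon X\to Z$ and $g\colon Z\to X$ satisfy $gf=\id$, then $\kappa(X)\le\norm f_{\cb}\norm g_{\cb}\,\kappa(Z)$.
\item[(c)] Both $\kappa(X\mtens Y)$ and $\kappa(X\ptens Y)$ are at most $c\,\kappa(X)\kappa(Y)$.
\item[(d)] We have $\kappa(X)\kappa(Y)\le c\,\kappa(X\mtens Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An element $u\in M_k(X\mtens Y)$ equals $(\id\otimes g)\delta_X$ for a map $g\colon X^*\to M_k(Y)$ with $\norm g_{\cb}=\norm u$. Now use (T2). The second map is treated in the same way.

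(b) We have $(g\otimes f^*)\delta_Z=\delta_X$.

(c) For $Z=X\mtens Y$, follow $\delta_Z$ along
\[ X\mtens(Y\mtens Z^*)\to X\atens(Y\atens Z^*)\to(X\atens Y)\atens Z^*\to Z\atens Z^*. \]
For $Z=X\ptens Y$, follow it along
\[ (Z\mtens X^*)\mtens Y^*\to(Z\atens X^*)\atens Y^*\to Z\atens(X^*\atens Y^*)\to Z\atens Z^*. \]
In both chains the three maps have norms at most $\kappa(X)\kappa(Y)$, $c$ and $1$.

(d) Let $Z=X\mtens Y$ and identify $Z^*$ with $Y^*\ptens X^*$. By Lemma \ref{lem:basic}, the composite
\[ Z\atens Z^*\to Z\atens(Y^*\atens X^*)\to(Z\atens Y^*)\atens X^*\to\big(X\mtens(Y\atens Y^*)\big)\atens X^* \]
has norm at most $c$. It sends $\delta_Z$ to $\sum_i(x_i\otimes\delta_Y)\otimes x_i^*$. Applying a norm-one functional that norms $\delta_Y$ turns this into $\kappa(Y)\delta_X\in X\atens X^*$.
\end{proof}

\begin{lemma}
\label{lem:caps}
Let $X$ be $C_n$ or $R_n$. The norm of $\ev$ on $X\atens X^*$ is $n/\kappa_\alpha(X)$. Equivalently, $\kappa_{\alpha^*}(X^*)=n/\kappa_\alpha(X)$. Both $\kappa_\alpha(X)$ and $n/\kappa_\alpha(X)$ are non-decreasing in $n$.
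\end{lemma}
\begin{proof}
For each unitary $U$, the map $U\otimes\overline U$ is an isometry of $X\atens X^*$. Its average over the unitary group is $u\mapsto\ev(u)\delta_X/n$. Hence $|\ev(u)|\,\kappa(X)/n\le\norm u$, with equality for $u=\delta_X$. The functional $\ev$ is the identity tensor of $X^*\otimes_{\alpha^*}X$, which gives the second claim. Monotonicity follows from Lemma \ref{lem:cups}(b), applied to $\alpha$ and $\alpha^*$.
\end{proof}

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Tensor norm & $\kappa(C_n)$ & $\kappa(R_n)$ & BV-logic & Quantum reading \\
\hline
$\wedge$ & $n$ & $n$ & tensor & composition in the Schrödinger picture \\
\hline
$\mn$ & $1$ & $1$ & par & composition in the Heisenberg picture \\
\hline
$h$ & $1$ & $n$ & seq & operators used in the order $fg$ \\
\hline
$h^t$ & $n$ & $1$ & reversed seq & operators used in the order $gf$ \rule{0pt}{2.2ex}\\
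\hline
\end{tabular}
\end{center}
\caption{The four associative tensor norms.}
\label{tab:four}
\end{table}

The values in Table \ref{tab:four} follow from Lemma \ref{lem:caps} and (F4). They show that no two of the four norms are equivalent.

\section{A Dichotomy for Rows and Columns}
\label{sec:dichotomy}

Throughout this section, $\alpha$ is a $c$-associative tensor norm and $t(n)=\kappa(C_n)$. Lemma \ref{lem:cups}(c) and (d) give
\begin{equation}
\label{eq:mult}
c^{-1}\,t(n)t(m)\le t(nm)\le c\,t(n)t(m).
\end{equation}
This allows $t(n)=n^\theta$ for any $\theta\in[0,1]$. To exclude $0<\theta<1$, we find a tensor that has essentially the same norm over $T_n$ as over $M_n$. We then show that it is fixed by a map whose norm would be small.

\subsection{Two Estimates}

Consider the tensor
\[ \zeta_n=\sum_{p,q}e_{pq}\otimes(e_q\otimes e_p)\in(\CC^n\otimes\CC^n)\otimes R_{n^2}. \]

\begin{lemma}
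\label{lem:zeta}
We have $\norm{\zeta_n}_{T_n\atens R_{n^2}}\le c\sqrt n\,t(n)$ and $\norm{\zeta_n}_{M_n\atens R_{n^2}}\ge c^{-1}\sqrt n\,t(n)$.
\end{lemma}
\begin{proof}
The vector $\sum_q e_q\otimes e_q$ has norm $\sqrt n$ in $R_n\atens R_n=R_{n^2}$. By Lemma \ref{lem:basic}(b), the map
\[ f\colon C_n\to T_n\atens R_n,\qquad e_p\mapsto\sum_q e_{pq}\otimes e_q, \]
has cb-norm at most $\sqrt n$. Rebracketing $(f\otimes\id)\delta_{C_n}$ gives $\zeta_n$, which proves the first bound. By the same lemma, the composite
\[ g\colon M_n\atens R_n\to C_n\mtens R_{n^2}\xrightarrow{\ \id\otimes\ev/n\ }C_n \]
has cb-norm at most $1/\sqrt n$. After one rebracketing, $g\otimes\id$ sends $\zeta_n$ to $\delta_{C_n}$, which proves the second.
\end{proof}

Averaging random images of $\zeta_m$ turns the first bound into an estimate for arbitrary tuples of matrices. It is essential that the constant does not depend on their size.

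\begin{lemma}
\label{lem:random}
Let $n=m^2$. For every $N$ and every $y=\sum_i y_i\otimes e_i\in M_N\otimes\CC^n$,
\[ \norm y_{M_N\atens R_n}\le5c\,t(m)\,\norm y_{M_N(D_n)}. \]
\end{lemma}
\begin{proof}
Assume $\norm y_{M_N(D_n)}=1$. For $i\le n$ and $p,q\le m$, put $z_{ipq}=y_i\otimes e_{pq}\in M_N\mtens M_m$. Then
\[ \sum_{i,p,q} z_{ipq}^*z_{ipq}=m\sum_i y_i^*y_i\otimes1,\qquad \sum_{i,p,q} z_{ipq}z_{ipq}^*=m\sum_i y_iy_i^*\otimes1. \]
Theorem \ref{thm:khintchine} gives a function $F(\varepsilon)=\sum_{p,q}F_{pq}(\varepsilon)\otimes e_{pq}$ of the signs $\varepsilon=(\varepsilon_{ipq})$ such that $\norm{F(\varepsilon)}\le\sqrt{3m}$ and $\EE[\varepsilon_{ipq}F_{pq}(\varepsilon)]=y_i$. Define
\[ f_\varepsilon\colon T_m\to M_N,\quad e_{qp}\mapsto F_{pq}(\varepsilon),\qquad\quad \Gamma_\varepsilon\colon R_{m^2}\to R_n,\quad e_p\otimes e_q\mapsto\sum_i\varepsilon_{ipq}e_i. \]
We have $\norm{f_\varepsilon}_{\cb}=\norm{F(\varepsilon)}$ by (F1), and $\EE\norm{\Gamma_\varepsilon}_{\cb}\le\sqrt{2\pi}\,m$ by (F4) and \eqref{eq:signs}. Moreover,
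\[ \EE\big[(f_\varepsilon\otimes\Gamma_\varepsilon)\zeta_m\big]=\sum_{i,p,q}\EE[\varepsilon_{ipq}F_{pq}(\varepsilon)]\otimes e_i=m^2y. \]
Lemma \ref{lem:zeta} now gives $m^2\norm y_{M_N\atens R_n}\le\sqrt{3m}\cdot\sqrt{2\pi}\,m\cdot c\sqrt m\,t(m)$, and $\sqrt{6\pi}<5$.
\end{proof}

\subsection{A Perfect Tensor}

Let $n$ be odd and take all indices in $\mathbb Z/n\mathbb Z$. Any two of the four indices $i+j$, $i-j$, $i$, $j$ determine the other two. The tensor
\[ \xi=\sum_{i,j}(e_{i+j,\,i-j}\otimes e_i)\otimes e_j \]
is therefore \emph{perfect}: it is a unitary matrix for every splitting of its four legs into two pairs. Define linear maps $J\colon\CC^n\to(\CC^n\otimes\CC^n)\otimes\CC^n$ and $P\colon(\CC^n\otimes\CC^n)\otimes\CC^n\to\CC^n$ by
\[ J(e_j)=\sum_i e_{i+j,\,i-j}\otimes e_i,\qquad P(e_{pq}\otimes e_i)=\begin{cases}\frac1n\,e_{p-i}&\text{if }p+q=2i,\\[2pt]0&\text{otherwise.}\end{cases} \]
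Then $PJ=\id$ and $\xi=\sum_jJ(e_j)\otimes e_j$, so
\begin{equation}
\label{eq:fixed}
(JP\otimes\id)\,\xi=\xi.
\end{equation}

\begin{lemma}
\label{lem:P}
The map $P\colon T_n\atens R_n\to D_n$ has cb-norm at most $\max\{1/\sqrt n,\ c^2/t(n)\}$.
\end{lemma}
\begin{proof}
We first estimate $P$ as a map into $C_n$. By (F4), the identity
\[ T_n\atens R_n\to T_n\mtens R_n=T_n\htens R_n\to T_n\htens C_n=T_n\ptens C_n \]
has cb-norm at most $\sqrt n$. The last space is identified with $R_n\ptens C_{n^2}$ by $e_{pq}\otimes e_i\mapsto e_q\otimes(e_p\otimes e_i)$. Apply the permutation unitary $e_p\otimes e_i\mapsto e_{2i-p}\otimes e_{p-i}$ of $C_{n^2}$, and then the complete contraction $\ev\otimes\id\colon R_n\ptens C_n\ptens C_n\to C_n$. The composite is $nP$, so $P$ has cb-norm at most $1/\sqrt n$ into $C_n$.

For the estimate into $R_n$, let $U$ be the permutation unitary $e_q\otimes e_i\mapsto e_{2i-q}\otimes e_{i-q}$ of $R_{n^2}$. Consider
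\[ T_n\atens R_n\to(C_n\atens R_n)\atens R_n\to C_n\atens R_{n^2}\xrightarrow{\id\otimes U}C_n\atens R_{n^2}\to(C_n\atens R_n)\atens R_n\xrightarrow{\ev\otimes\id}R_n. \]
The five maps have cb-norms at most $1$, $c$, $1$, $c$ and $n/t(n)$, the last by Lemma \ref{lem:caps}. The composite is again $nP$, because $i-q=p-i$ when $p+q=2i$.
\end{proof}

\begin{lemma}
\label{lem:J}
If $n=m^2$, then $J\colon D_n\to M_n\atens R_n$ has cb-norm at most $5c\,t(m)$.
\end{lemma}
\begin{proof}
Let $x=\sum_j x_j\otimes e_j\in M_k(D_n)$. Then $J(x)=\sum_i y_i\otimes e_i$, where $y_i=\sum_j x_j\otimes e_{i+j,\,i-j}\in M_k(M_n)$. Multiplying matrix units gives
\[ \sum_i y_i^*y_i=\sum_j x_j^*x_j\otimes1,\qquad\sum_i y_iy_i^*=\sum_j x_jx_j^*\otimes1. \]
By Lemma \ref{lem:random}, the norm of $J(x)$ in $M_k(M_n)\atens R_n$ is at most $5c\,t(m)\norm x$. By (T2), this dominates its norm in $M_k(M_n\atens R_n)$.
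\end{proof}

\begin{theorem}
\label{thm:dichotomy}
Let $\alpha$ be a $c$-associative tensor norm. Either $\kappa(C_n)\le c$ for all $n$, or $\kappa(C_n)\ge n/c$ for all $n$. The same alternative holds for $\kappa(R_n)$.
\end{theorem}
\begin{proof}
Let $m$ be odd and $n=m^2$. After one rebracketing, the permutation unitary $e_i\otimes e_j\mapsto e_{i-j}\otimes e_{i+j}$ of $R_{n^2}$ carries $\xi$ to $\zeta_n$. Lemma \ref{lem:zeta} therefore gives
\[ \norm\xi_{(T_n\atens R_n)\atens R_n}\le c^2\sqrt n\,t(n),\qquad\norm\xi_{(M_n\atens R_n)\atens R_n}\ge c^{-2}\sqrt n\,t(n). \]
By \eqref{eq:fixed}, the map $JP\colon T_n\atens R_n\to M_n\atens R_n$ has cb-norm at least $c^{-4}$. Lemmas \ref{lem:P} and \ref{lem:J}, together with $t(m^2)\ge t(m)^2/c$, yield
\[ c^{-4}\le5c\,t(m)\max\Big\{\frac1m,\ \frac{c^3}{t(m)^2}\Big\}. \]
Writing $s(m)=m/t(m)$, we obtain
\begin{equation}
\label{eq:min}
\min\{s(m),t(m)\}\le5c^8\qquad\text{for all odd }m.
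\end{equation}
If $t(m_0)>c$ for some $m_0$, then \eqref{eq:mult} gives $t(m_0^k)\ge c\,(t(m_0)/c)^k$. Since $t$ is non-decreasing, it tends to infinity. The same argument applies to $s$, which is non-decreasing by Lemma \ref{lem:caps} and also satisfies \eqref{eq:mult}. By \eqref{eq:min}, the two functions cannot both tend to infinity, so one of them is bounded by $c$.

The statement for rows is the statement for columns applied to $\alpha^t$.
\end{proof}

\section{The Four Associative Tensor Norms}
\label{sec:four}

Theorem \ref{thm:dichotomy} leaves four cases. Up to reversal and duality there are two, which we treat in turn.

\subsection{The Haagerup Case}

\begin{proposition}
\label{prop:haagerup}
Let $\alpha$ be $c$-associative, with $\kappa(C_n)\le c$ and $\kappa(R_n)\ge n/c$ for all $n$. Then $c^{-5}h\le\alpha\le c^5h$.
\end{proposition}
\begin{proof}
Let $u\in M_k(X\otimes Y)$ have a factorisation $u_{ij}=\sum_{s\le r}x_{is}\otimes y_{sj}$ as in (F3). Put $\tilde x_i=\sum_s x_{is}\otimes e_s$ and $\tilde y_j=\sum_s e_s\otimes y_{sj}$. By (F1) and Lemma \ref{lem:cups}(a), the column $\tilde x$ has norm at most $c\norm x$ over $X\atens R_r$, and the row $\tilde y$ has norm at most $c\norm y$ over $C_r\atens Y$. Since $\alpha\le\wedge$, the matrix $[\tilde x_i\otimes\tilde y_j]$ has norm at most $c^2\norm x\norm y$ over $(X\atens R_r)\atens(C_r\atens Y)$.

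Two rebracketings lead to $X\atens((R_r\atens C_r)\atens Y)$. Applying $\ev$ in the middle gives $u$, and $\ev$ has norm $r/\kappa(R_r)\le c$. Hence $\alpha\le c^5h$.

By Lemma \ref{lem:caps}, the dual $\alpha^*$ satisfies the same hypotheses, so $\alpha^*\le c^5h$. Since $h^*=h$, dualising gives $h\le c^5\alpha$.
\end{proof}

\subsection{The Minimal Case: Passing to Subspaces}

In this subsection and the next, $\alpha$ is $c$-associative and
\begin{equation}
\label{eq:standing}
\kappa(C_n)\le c\quad\text{and}\quad\kappa(R_n)\le c\qquad\text{for all }n.
\end{equation}
Our aim is to bound $\kappa$ on all spaces. By Lemma \ref{lem:cups}(b) and (c),
\begin{equation}
\label{eq:matrices}
\kappa(M_n),\ \kappa(T_n),\ \kappa(\ell_\infty^n),\ \kappa(\ell_1^n)\ \le\ c^3.
\end{equation}
Both steps below use the following way of moving an auxiliary space $L$ inside an $\alpha$-product:
\begin{equation}
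\label{eq:move}
\big\lVert L\mtens(Y\atens E)\to(L\mtens Y)\atens E\big\rVert_{\cb}\le c\,\kappa(L).
\end{equation}
To see this, pass through $L\atens(Y\atens E)$ and $(L\atens Y)\atens E$. The first auxiliary space is $D_n$.

\begin{lemma}
\label{lem:D}
We have $\kappa(D_n)\le\sqrt3\,c^7$.
\end{lemma}
\begin{proof}
Let $\Omega=\{\pm1\}^n$, with coordinate functions $\varepsilon_i$, and let $Z=\ell_\infty^n\ptens\ell_\infty(\Omega)$. Then $\kappa(Z)\le c^7$ by \eqref{eq:matrices} and Lemma \ref{lem:cups}(c). Define
\[ f\colon D_n\to Z,\quad e_i\mapsto e_i\otimes\varepsilon_i,\qquad\quad g\colon Z\to D_n,\quad b\otimes\phi\mapsto\sum_i b_i\,\EE[\varepsilon_i\phi]\,e_i. \]
Clearly $gf=\id$.

The map $\phi\mapsto(\EE[\varepsilon_i\phi])_i$ is completely contractive into both $C_n$ and $R_n$, since in each case it is a corner of the multiplication operator $\phi$ on $L_2(\Omega)$. Coordinatewise multiplication is completely contractive on $\ell_\infty^n\ptens C_n$ and on $\ell_\infty^n\ptens R_n$, since it is a product of matrices. Thus $\norm g_{\cb}\le1$.

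Given $x=\sum_i x_i\otimes e_i\in M_k(D_n)$, choose $F$ as in Theorem \ref{thm:khintchine}. For $\omega\in\Omega$, let $F_\omega\in M_k(\ell_\infty(\Omega))$ be the translate $\varepsilon\mapsto F(\omega\varepsilon)$. Then $\EE_\omega[\omega_iF(\omega\varepsilon)]=\varepsilon_ix_i$. Viewing $\omega$ as a unit vector of $\ell_\infty^n$, this says that $f(x)=\EE_\omega[\omega\otimes F_\omega]$. Hence $\norm f_{\cb}\le\sqrt3$, and Lemma \ref{lem:cups}(b) applies.
\end{proof}

\begin{proposition}
\label{prop:injective}
Let $K=\sqrt3\,c^8$. For all operator spaces $V_0\subseteq V$ and $E$, and every $u\in V_0\otimes E$,
\[ \norm u_{V_0\atens E}\le K\norm u_{V\atens E}. \]
\end{proposition}
\begin{proof}
Let $q\colon V\to V/V_0$ be the quotient map and let $\sigma$ be a linear section of it. Fix $n$, and give $Y=\CC^n\otimes V$ the structure induced by the two maps
\[ n^{-1/2}\,\id\colon Y\to R_n\mtens V,\qquad\id\otimes q\colon Y\to C_n\mtens(V/V_0). \]
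The row $[e_1,\dots,e_n]$ has norm $\sqrt n$ over $R_n$ and norm $1$ over $C_n$. So $v\mapsto[e_1\otimes v,\dots,e_n\otimes v]$ is a complete contraction $V\to M_{1,n}(Y)$. The column with the same entries $e_i$ has norm $1$ over $R_n$, and $q$ vanishes on $V_0$. So the corresponding map $V_0\to M_{n,1}(Y)$ has cb-norm at most $n^{-1/2}$.

Apply (T2) to these two maps. It follows that $w=\sum_i e_i\otimes(e_i\otimes u)$ satisfies
\[ \norm w_{D_n\mtens(Y\atens E)}\le\rho_n:=\max\big\{\norm u_{V\atens E},\ n^{-1/2}\norm u_{V_0\atens E}\big\}. \]
By \eqref{eq:move} and Lemma \ref{lem:D}, its norm in $(D_n\mtens Y)\atens E$ is at most $K\rho_n$.

Now let $\tau=(\ev/n)\otimes\id\colon D_n\mtens Y\to V$. The functional $\ev/n$ has norm $n^{-1/2}$ on both $R_{n^2}$ and $C_{n^2}$. The identity $D_n\mtens Y\to R_{n^2}\mtens V$ has cb-norm at most $\sqrt n$, so $\norm\tau_{\cb}\le1$. The map $\id\otimes q\colon D_n\mtens Y\to C_{n^2}\mtens(V/V_0)$ is completely contractive, so $\norm{q\tau}_{\cb}\le n^{-1/2}$.

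The map $\tau_0=\tau-\sigma q\tau$ takes values in $V_0$, and $(\tau_0\otimes\id)w=u$. Therefore
\[ \norm u_{V_0\atens E}\le\big(1+n^{-1/2}\norm\sigma_{\cb}\big)K\rho_n. \]
Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{The Minimal Case: Arbitrary Spaces}

Proposition \ref{prop:injective} handles subspaces of matrix algebras. By Theorem \ref{thm:nonexact}, these do not approximate all spaces in the cb-norm. They do so only at one matrix level at a time.

For an operator space $V$, let $V_{(k)}$ be the structure on $V$ induced by all complete contractions $V\to M_k$. We write $\norm\cdot_{(k)}$ for its matrix norms. For each matrix $v$ over $V$, the numbers $\norm v_{(k)}$ increase to $\norm v$.

\begin{lemma}
\label{lem:levels}
\begin{enumerate}
\item[(a)] For every $u\in V\otimes E$ and every $k$, we have $\norm u_{V_{(k)}\atens E}\le Kc^3\norm u_{V\mtens E}$.
\item[(b)] Suppose $N/(2\sqrt{N-1})>d\ge1$. For every $m$, there are $r_m\in\mathbb N$ and a map $\psi_m\colon\ell_\infty^N\to M_{r_m}$ with $\norm{\psi_m}_{\cb}=1$, such that $\norm{\psi_m(b)}\le\norm b/d$ for all $b\in M_k(\ell_\infty^N)$ with $k\le m$.
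\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<\eta<1$ and take a finite $\eta$-net in the unit ball of $\CB(V,M_k)$. The direct sum of its members is a map $\varphi$ from $V$ to a matrix algebra. Any complete contraction $f\colon V\to M_k$ is within $\eta$ of a member of the net, so $\norm{f(v)}\le\norm{\varphi(v)}+\eta\norm v_{(k)}$. Thus, for every matrix $v$ over $V$,
\begin{equation}
\label{eq:net}
(1-\eta)\norm v_{(k)}\le\norm{\varphi(v)}\le\norm v_{(k)}.
\end{equation}

(a) By \eqref{eq:matrices} and Lemma \ref{lem:cups}(a), the $\alpha$-norm of $(\varphi\otimes\id)u$ over the matrix algebra is at most $c^3\norm u_{V\mtens E}$. Apply Proposition \ref{prop:injective} to the subspace $\varphi(V)$, use \eqref{eq:net}, and let $\eta\to0$.

(b) Put $L=\ell_1^N$. By \eqref{eq:net} and Theorem \ref{thm:nonexact}, the identity $L_{(m)}\to L$ has cb-norm greater than $d$. Choose $z\in M_{r_m}(L)$ with $\norm z=1$ and $\norm z_{(m)}\le1/d$. Let $\psi_m$ correspond to $z$ under $M_{r_m}(L)=\CB(\ell_\infty^N,M_{r_m})$. A contraction $b\in M_k(\ell_\infty^N)$ is a complete contraction $L\to M_k$, and $b(z)$ equals $\psi_m(b)$ up to the order of the two matrix factors. For $k\le m$, its norm is at most $\norm z_{(m)}$.
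\end{proof}

The maps $\psi_m$ allow us to combine the infinitely many estimates of part (a) inside a single finite-dimensional space.

\begin{proposition}
\label{prop:minimal}
If $\alpha$ is $c$-associative and satisfies \eqref{eq:standing}, then $\mn\le\alpha\le c\cdot\mn$.
\end{proposition}
\begin{proof}
Fix $V\ne0$, and put $E=V^*$ and $u=\delta_V$. Let $d$ be the cb-norm of the identity $V_{(1)}\to V$. Choose $N$ and maps $\psi_m$ as in Lemma \ref{lem:levels}(b). Give $Y=\CC^N\otimes V$ the structure induced by
\[ \id\colon Y\to\ell_\infty^N\mtens V_{(1)}\qquad\text{and}\qquad\psi_m\otimes\id\colon Y\to M_{r_m}\mtens V_{(m)}\quad(m\ge1). \]
The suprema are finite, since all these maps are completely contractive on $\ell_\infty^N\mtens V$.

Let $b\in M_k(\ell_\infty^N)$ be a contraction. We claim that $v\mapsto b\otimes v$ is a complete contraction $V_{(k)}\to M_k(Y)$. For a matrix $v$ over $V$,
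\[ \norm{b\otimes v}=\max\Big\{\norm b\norm v_{(1)},\ \sup_m\norm{\psi_m(b)}\norm v_{(m)}\Big\}. \]
The first term and the terms with $m\le k$ are at most $\norm v_{(k)}$. For $m>k$ we have $\norm{\psi_m(b)}\le1/d$ and $\norm v_{(m)}\le\norm v\le d\norm v_{(k)}$. This proves the claim.

By (T2) and Lemma \ref{lem:levels}(a), the norm of $b\otimes u$ in $M_k(Y\atens E)$ is at most $Kc^3$. This holds for every $k$, so the map $\ell_\infty^N\to Y\atens E$, $b\mapsto b\otimes u$, has cb-norm at most $Kc^3$. By (F1), the tensor $w=\sum_i e_i^*\otimes(e_i\otimes u)$ has norm at most $Kc^3$ in $\ell_1^N\mtens(Y\atens E)$. By \eqref{eq:move} and \eqref{eq:matrices}, it has norm at most $Kc^7$ in $(\ell_1^N\mtens Y)\atens E$.

We have $w=(\iota\otimes\id)u$, where $\iota\colon V\to\ell_1^N\mtens Y=\CB(\ell_\infty^N,Y)$ sends $v$ to the map $b\mapsto b\otimes v$. For every matrix $v$ over $V$,
\[ \norm{\iota(v)}=\max\Big\{\norm v_{(1)},\ \sup_m\norm{\psi_m}_{\cb}\norm v_{(m)}\Big\}=\norm v. \]
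So $\iota$ is a complete isometry, and Proposition \ref{prop:injective} gives $\kappa(V)\le K^2c^7$.

Thus $A=\sup_V\kappa(V)$ is finite. Lemma \ref{lem:cups}(d) gives $A^2\le cA$, so $A\le c$. Lemma \ref{lem:cups}(a) now shows that $\alpha\le c\cdot\mn$.
\end{proof}

\subsection{The Classification}

\begin{theorem}
\label{thm:main}
Let $\alpha$ be a $c$-associative tensor norm on finite-dimensional operator spaces. There is a unique $\beta\in\{\wedge,\mn,h,h^t\}$ such that
\[ c^{-5}\beta\le\alpha\le c^5\beta. \]
In particular, the associative tensor norms are exactly $\wedge$, $\mn$, $h$ and $h^t$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:dichotomy}, each of the sequences $\kappa(C_n)$ and $\kappa(R_n)$ is either \emph{small} (at most $c$) or \emph{large} (at least $n/c$).
\begin{itemize}
\item If both are small, Proposition \ref{prop:minimal} gives $\beta=\mn$.
\item If both are large, then both are small for $\alpha^*$, by Lemma \ref{lem:caps}. Hence $\mn\le\alpha^*\le c\cdot\mn$, and dualising gives $\beta=\wedge$.
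\item If $\kappa(C_n)$ is small and $\kappa(R_n)$ is large, Proposition \ref{prop:haagerup} gives $\beta=h$.
\item In the remaining case, Proposition \ref{prop:haagerup} applies to $\alpha^t$ and gives $\beta=h^t$.
\end{itemize}
Uniqueness follows from Table \ref{tab:four}.
\end{proof}

\section{Linear Logic and the Composition of Quantum Systems}
\label{sec:logic}

\subsection{Monoidal Structures on $\FdOS$}

The classification can be stated without assuming anything about the underlying vector space of a composite, the unit or the associator.

\begin{definition}
A monoidal structure $(\boxtimes,I)$ on $\FdOS$ is \emph{enriched} if its action on morphisms is the restriction of complete contractions
\[ \CB(X,X')\ptens\CB(Y,Y')\to\CB(X\boxtimes Y,X'\boxtimes Y'). \]
Two monoidal structures are \emph{isomorphic} if the identity functor can be made strong monoidal between them.
\end{definition}

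In logical terms, enrichment is the principle $(A\multimap A')\otimes(B\multimap B')\vdash(A\boxtimes B)\multimap(A'\boxtimes B')$. It holds for tensor, par and seq, and it fails for the additive connectives.

\begin{theorem}
\label{thm:monoidal}
Up to isomorphism, $\FdOS$ has exactly four enriched monoidal structures, given by $\wedge$, $\mn$, $h$ and $h^t$. Among them:
\begin{enumerate}
\item[(1)] only $\wedge$ is closed, on either side;
\item[(2)] only $\wedge$ and $\mn$ admit a braiding;
\item[(3)] only $h$ and $h^t$ admit a natural isomorphism $(X\boxtimes Y)^*\cong X^*\boxtimes Y^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(\boxtimes,I)$ be enriched. By scaling, functoriality and naturality extend from complete contractions to all linear maps. Since $\boxtimes$ is bilinear on maps, it preserves direct sums of the underlying vector spaces in each variable. Viewing vectors as maps out of $\CC$, we obtain a natural linear isomorphism
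\[ X\otimes Y\otimes(\CC\boxtimes\CC)\to X\boxtimes Y,\qquad x\otimes y\otimes\omega\mapsto(x\boxtimes y)(\omega). \]
From $I\boxtimes\CC\cong\CC$, both $I$ and $\CC\boxtimes\CC$ are one-dimensional. We may therefore take $I=\CC$. Let $\omega\in\CC\boxtimes\CC$ be the unit vector that the two unitors, which agree on $I$, send to $1$. Fixing this $\omega$ identifies $X\boxtimes Y$ with $X\atens Y$ for a tensor norm $\alpha$, and it makes the unitors the canonical maps.

A natural transformation between tensor products of this kind is determined on elementary tensors by its component at $\CC$. It is therefore a scalar multiple of the canonical map. For the associator, the triangle axiom forces the scalar to be $1$. So $\alpha$ is associative and Theorem \ref{thm:main} applies. For any natural isomorphism the scalar has modulus one. Hence the four structures are pairwise non-isomorphic, a braiding exists iff $\alpha=\alpha^t$, and the isomorphism in (3) exists iff $\alpha=\alpha^*$. This gives (2) and (3).

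The projective tensor is closed, with internal hom $\CB$ \cite{effros-ruan}. Conversely, a closed structure preserves coproducts, which are $\ell^1$-sums, in one variable. Then $\sum_i e_i\otimes e_i$ has norm $n$ in $\ell_1^n\atens\ell_\infty^n$ or in $\ell_\infty^n\atens\ell_1^n$. By (F3), its norm for $h$ and $h^t$, and hence for $\mn$, is at most $\sqrt n$. This gives (1).
\end{proof}

The interpretation of the connectives of BV-logic in $\FdOS$ \cite{li-z,asz} is thus the only enriched one, up to the direction of seq. Tensor must be $\ptens$, because it is closed. The dualising object must then be one-dimensional, so par is $\mtens$. Seq must be $h$ or $h^t$, because it is self-dual.

\subsection{Two Qubits and the Quantum Switch}

Lindenhovius and Zamdzhiev \cite{lz} showed that the quantum switch \cite{switch},
\[ \mathrm{qsw}(f\otimes g)=|0\rangle\langle0|\otimes fg+|1\rangle\langle1|\otimes gf, \]
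is a complete contraction for the projective tensor and not for the Haagerup tensor. In fact, this one map characterises the projective tensor. Similarly, the rule for composing two qubits determines the rule for composing all spaces, including those of higher-order maps.

\begin{corollary}
\label{cor:qubits}
Let $\alpha$ be an associative tensor norm.
\begin{enumerate}
\item[(1)] The Kronecker product $M_2\atens M_2\to M_4$ is isometric iff $\alpha=\mn$. The Kronecker product $T_2\atens T_2\to T_4$ is isometric iff $\alpha=\wedge$.
\item[(2)] On $M_2\atens M_2$, the map $f\otimes g\mapsto fg$ is contractive iff $\alpha\in\{\wedge,h\}$. The map $f\otimes g\mapsto gf$ is contractive iff $\alpha\in\{\wedge,h^t\}$.
\item[(3)] The quantum switch is contractive on $M_2\atens M_2$ iff $\alpha=\wedge$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $M_2\mtens M_2=M_4$ and $T_2\ptens T_2=T_4$. The spaces $C_2$ and $R_2$ are completely contractively complemented in both $M_2$ and $T_2$. So the norm on either $M_2\atens M_2$ or $T_2\atens T_2$ determines $\kappa(C_2)$ and $\kappa(R_2)$. By Theorem \ref{thm:main} and Table \ref{tab:four}, these determine $\alpha$, which proves (1).

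Multiplication is contractive for $h$, and hence for $\wedge$. Conversely, it restricts to $\ev$ on $R_2\atens C_2$, so contractivity forces $\kappa(R_2)=2$ by Lemma \ref{lem:caps}. Reversal gives the other half of (2). The switch is the block-diagonal sum of the two maps in (2), which gives (3).
\end{proof}

The four associative tensor norms therefore correspond to the four subsets of the set of orders $\{fg,gf\}$.

\subsection{Infinite Dimensions}
\label{sub:infinite}

Let $\OS$ be the category of all operator spaces. A \emph{tensor norm on $\OS$} is defined by (T1) and (T2) on algebraic tensor products, which are then completed. It is \emph{finitely generated} if the norm of each $u\in M_k(X\otimes Y)$ is the infimum of its norms in $M_k(X_0\atens Y_0)$, taken over the finite-dimensional subspaces with $u\in M_k(X_0\otimes Y_0)$. The four norms of Table \ref{tab:four} are associative and finitely generated on $\OS$.

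\begin{theorem}
\label{thm:infinite}
Let $\alpha$ be a tensor norm on $\OS$ for which every rebracketing is a complete isomorphism. Its restriction to $\FdOS$ is $c$-associative for some $c$. Let $\beta$ be given by Theorem \ref{thm:main}. If $\beta\ne\wedge$, or if $\alpha$ is finitely generated, then $c^{-5}\beta\le\alpha\le c^5\beta$ on all of $\OS$. In particular, $\OS$ has exactly four associative finitely generated tensor norms.
\end{theorem}
\begin{proof}
Suppose that the rebracketing constants were unbounded along a sequence of finite-dimensional triples $(X_j,Y_j,Z_j)$. Each of these spaces is completely contractively complemented in the $\ell^\infty$-sum of its sequence. The rebracketing of the three sums would then fail to be a complete isomorphism. So $c$ exists.

If $\alpha$ is finitely generated, the inequalities follow by taking infima. Suppose instead that $\beta\ne\wedge$, and let $u\in M_k(X\otimes Y)$. Since $\beta$ preserves complete isometries, passing to finite-dimensional subspaces gives $\norm u_\alpha\le c^5\norm u_\beta$. For the lower bound, it suffices to show that $\norm u_\beta$ is the supremum of $\norm{(f\otimes g)u}_\beta$ over complete contractions $f,g$ into finite-dimensional spaces.

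For $\mn$ this is standard, and the case of $h^t$ follows from that of $h$. For $h$, embed $X\htens Y$ completely isometrically in some $B(H)$. By \cite[Theorem 9.4.3]{effros-ruan}, the embedding has the form $x\otimes y\mapsto\phi_1(x)\phi_2(y)$, with complete contractions $\phi_1\colon X\to B(H',H)$ and $\phi_2\colon Y\to B(H,H')$. The norm of $u$ is almost attained after compression to a finite-dimensional subspace $H_0\subseteq H$. Let $H_0'$ be the span of the spaces $\phi_2(y)H_0$, for the finitely many $y$ occurring in $u$. Compressing $\phi_1$ and $\phi_2$ gives $f\colon X\to B(H_0',H_0)$ and $g\colon Y\to B(H_0,H_0')$. Multiplication is completely contractive for $h$, and it sends $(f\otimes g)u$ to the compression of $u$. This proves the claim.
\end{proof}

\begin{remark}
Finite generation cannot be dropped when $\beta=\wedge$. The nuclear tensor product \cite{hopf} is the quotient of $X\ptens Y$ by the common kernel of the product functionals. Each of its two triple products is the quotient of $X\ptens Y\ptens Z$ by the common kernel of the triple product functionals, so it is associative. It agrees with $\ptens$ in finite dimensions. It differs from $\ptens$ when the kernel is non-zero, as happens for suitable spaces without the approximation property.
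\end{remark}

\section{Discussion and Related Work}
\label{sec:discuss}

The logical reading of the three standard tensor products, which motivates this paper, comes from Lindenhovius and Zamdzhiev \cite{lz}. Egger's notes \cite{egger} had already described the three monoidal structures and the linear distributions between them. The BV-category structure of $\FdOS$ is due to Li (see \cite{lz,li-z}), and soundness was proved by Acclavio, Stra{\ss}burger and Zamdzhiev \cite{asz}. A recent preprint \cite{localisation} derives the three tensors from constructions on enriched profunctors. These works construct the structures. Theorem \ref{thm:monoidal} shows that there are no other enriched ones.

The general theory of operator space tensor norms was begun by Blecher and Paulsen \cite{blecher-paulsen} and developed systematically by Chávez-Domínguez, Dimant and Galicer \cite{cdg}. To our knowledge, associativity had previously been examined only for individual norms. Theorem \ref{thm:main} gives a uniform test, which also applies up to constants. For example, the norm $\mu=h+h^t$ of Oikhberg and Pisier \cite{oikhberg-pisier}, where $+$ denotes the sum of operator spaces, has $\kappa(C_n)=\kappa(R_n)=1$. It dominates the norm of factorisation through a Hilbert space, so $\kappa(\ell_\infty^n)\ge\sqrt n$. It is therefore not $c$-associative for any $c$. The shape of our result recalls Muraki's classification of the five associative notions of independence in noncommutative probability \cite{muraki}, although the methods are unrelated.

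Several ingredients of the proof have antecedents. Aubrun and Nechita \cite{aubrun-nechita} showed that multiplicativity under tensor products characterises the Schatten norms. This is the phenomenon behind \eqref{eq:mult}, and it leaves the exponent undetermined. For $n=3$, the map $J$ is the encoding of the three-qutrit secret sharing code of Cleve, Gottesman and Lo \cite{cgl}. The averaging in Lemma \ref{lem:D} is a matrix-valued form of Varopoulos's embedding of group algebras into tensor algebras \cite{varopoulos}. The use of maps that are small at low matrix levels and large at high ones, in Proposition \ref{prop:minimal}, is inspired by Junge and Pisier \cite{junge-pisier}.

Some hypothesis at the matrix level is necessary. Consider the tensor product that classifies bilinear maps which are completely contractive in each variable separately, when the other variable is fixed in the unit ball. It is a symmetric monoidal structure on the ordinary category $\FdOS$. Its norm at the first level is the Banach projective norm, so it is not one of the four. There is also an intermediate notion of tensor norm, which asks only for $\mn\le\alpha\le\wedge$ and for the case $k=l=1$ of (T2); see \cite{cdg}. Our proof uses (T2) in full, and we do not know whether the theorem holds under this weaker assumption.

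Finally, Theorem \ref{thm:infinite} concerns norms on algebraic tensor products. It does not classify their weak* completions, such as the spatial tensor product of von Neumann algebras or the extended and normal Haagerup products \cite{hopf}. These are the tensors relevant to the Chu category of \cite{lz}, whose monoidal structures remain to be classified.

\end{document}
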